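\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the classification of\\ almost Gorenstein Hibi rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Miyazaki's criteria for a Hibi ring to be
non-Gorenstein and almost Gorenstein, in both the level and the non-level case.
The structure theory of generators of the canonical module, on which the
original proof rests, is replaced by a direct count of the elements of the poset.
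\\
Keywords: Hibi ring, almost Gorenstein ring, level ring, canonical module
\\
MSC: 13H10, 13F50, 13A02
\end{abstract}

\section{Introduction}

A Cohen--Macaulay ring with a canonical module is Gorenstein when that module is
locally free, and many rings of interest miss this property only narrowly.
Almost Gorenstein rings were introduced to describe such rings.
The notion is due to Barucci and Fr\"oberg \cite{bf} for analytically unramified
local rings of dimension one.
Goto, Matsuoka and Phuong \cite{gmp} removed the first hypothesis, and
Goto, Takahashi and Taniguchi \cite{gtt} passed to higher dimension and to
graded rings.
Higashitani \cite{hig} then related the graded notion to the $h$-vector and found
examples among the rings attached by Hibi \cite{hib} to finite distributive
lattices.

Miyazaki \cite{miy2} determined all almost Gorenstein Hibi rings.
Let $P$ be the poset of join-irreducible elements of the lattice, and discard the
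elements which are comparable with every element of $P$.
His theorem says that the Hibi ring is almost Gorenstein but not Gorenstein
exactly when what remains is on the following list.
\begin{enumerate}
\item
A chain with at least two elements, together with one isolated element.
\item
Two chains $z_1<\cdots<z_m$ and $z'_1<\cdots<z'_m$ with $m\geq3$, joined by the
covering relation $z'_1\lessdot z_m$ and by either
\begin{enumerate}
\item the covering relation $z_1\lessdot z'_m$, or
\item any set, possibly empty, of covering relations $z_i\lessdot z'_{i+1}$.
\end{enumerate}
\end{enumerate}
\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(270,88)
\put(10,50){\circle*{4}}
\multiput(40,20)(0,20){4}{\circle*{4}}
\put(40,20){\line(0,1){60}}
\put(25,4){\makebox(0,0){1}}
\multiput(120,20)(0,20){4}{\circle*{4}}
\multiput(150,20)(0,20){4}{\circle*{4}}
\multiput(120,20)(30,0){2}{\line(0,1){60}}
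\put(120,20){\line(1,2){30}}
\put(150,20){\line(-1,2){30}}
\put(135,4){\makebox(0,0){2(a)}}
\multiput(230,20)(0,20){4}{\circle*{4}}
\multiput(260,20)(0,20){4}{\circle*{4}}
\multiput(230,20)(30,0){2}{\line(0,1){60}}
\put(260,20){\line(-1,2){30}}
\multiput(230,20)(0,40){2}{\line(3,2){30}}
\put(245,4){\makebox(0,0){2(b)}}
\end{picture}
\end{center}
The first type is level and the second is not.
The precise statements are Theorems \ref{thm:level} and \ref{thm:nonlevel}.

The proof in \cite{miy2}, the only one known to us, depends on the earlier paper
\cite{miy1}.
From there it takes a description of the generators of the canonical module by
zigzag sequences in $P$, a formula for their largest degree, a criterion for the
level property, and the theorem that their degrees have no gaps.
The level case also uses \cite[Theorem 10.4]{gtt}.
In this paper we prove the classification, over any field, without these results.
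Apart from textbook commutative algebra, we use only the monomial bases of the
ring and its canonical module, and the reciprocity of their Hilbert series.

We keep Miyazaki's idea of comparing generators of low and of high degree through
a symmetry of the Hilbert series.
The main new step is Lemma \ref{lem:high}, which bounds the degree of a generator
and describes the extremal case by counting the elements of $P$.
A single chain of inequalities, (\ref{eq:count}), then controls all covering
relations at once.
For the converse we treat 2(a) and 2(b) together, and we need not determine all
generators beforehand.
A similar argument for sufficiency, which counts monomials and exhibits enough
generators, is used by Hatasa and Matsushita \cite{hm} for edge rings of
bipartite graphs.
For another approach to the canonical module through the Hasse diagram, see Haase,
Kohl and Tsuchiya \cite{hkt}.

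Section \ref{sec:prel} fixes the notation and proves the symmetry.
The level case is settled in Section \ref{sec:level} and the non-level case in
Section \ref{sec:nonlevel}.

\section{Preliminaries}
\label{sec:prel}

Let $k$ be a field and $H$ a finite distributive lattice.
Let $P$ be the poset of join-irreducible elements of $H$, among which we count the
least element $x_0$.
Adjoining a new greatest element $\infty$ to $P$ gives the poset $P^+$.
The length of a chain is its cardinality minus one, and the rank of a poset is the
largest length of a chain in it.
We put
$$d=\#P,\qquad r=\rank P^+.$$
A poset ideal is a downward closed subset, and $\chi_S$ is the indicator function
of a subset $S$ of $P^+$.

We write $x\lessdot y$ if $y$ covers $x$ in $P^+$, and then call $f=(x,y)$ an
\emph{edge}.
It \emph{leaves} $S$ if $x\in S$ and $y\notin S$.
The \emph{drop} of a map $\nu\colon P^+\to\ZZ$ on $f$ is $\nu(f)=\nu(x)-\nu(y)$.
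Let $\overline\TT$ (resp.\ $\TT$) be the set of maps with $\nu(\infty)=0$ whose
drops are all non-negative (resp.\ positive).
For such a map, put $T^\nu=\prod_{x\in P}T_x^{\nu(x)}$, where the $T_x$ are
indeterminates, and $\deg T^\nu=\deg\nu=\nu(x_0)$.
The \emph{Hibi ring} of $H$ is
$$R=k[\,T^{\chi_I}\mid I\mbox{ is a non-empty poset ideal of }P\,].$$
Its irrelevant maximal ideal is denoted by $\mm$.
For a finitely generated graded $R$-module $M$, we write $[[M]](\lambda)$ for its
Hilbert series, $\mu(M)$ for its minimal number of generators and $e(M)$ for its
multiplicity.

\begin{fact}[{\cite[\S\S2, 3]{hib}, \cite[Theorem 6.3.5]{bh}}]
$R$ is a standard graded Cohen--Macaulay domain of dimension $d$ with $k$-basis
$\{T^\nu\mid\nu\in\overline\TT\}$.
Its graded canonical module is the ideal $K$ with $k$-basis
$\{T^\nu\mid\nu\in\TT\}$.
\end{fact}

\begin{fact}[{\cite{sta}, \cite[Corollary 4.4.6]{bh}}]
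\label{fac:rec}
$[[K]](\lambda)=(-1)^d[[R]](\lambda^{-1})$.
\end{fact}

Let $\nu\in\TT$.
An edge $f$ is \emph{$\nu$-tight} if $\nu(f)=1$, and a chain
$u_0\lessdot\cdots\lessdot u_l$ is $\nu$-tight if all its edges are.
For $x\leq y$ we have $\nu(x)-\nu(y)\geq\rank[x,y]$, and so
\begin{equation}
\label{eq:rank}
\nu(x)-\nu(y)=\rank[x,y]\quad\mbox{if a $\nu$-tight chain leads from $x$ to $y$.}
\end{equation}
We call $\nu$ \emph{minimal} if $T^\nu\notin\mm K$, that is, if
$\nu-\chi_I\notin\TT$ for every non-empty poset ideal $I$ of $P$.
Subtracting $\chi_I$ lowers the drop by one on the edges leaving $I$ and changes
no other drop.
Hence
\begin{equation}
\label{eq:min}
\nu\mbox{ is minimal}\iff
\begin{array}{l}
\mbox{every non-empty poset ideal of $P$}\\
\mbox{is left by a $\nu$-tight edge.}
\end{array}
\end{equation}

The least degree in $\TT$ is $r$, so the $a$-invariant of $R$ is $-r$.
This degree is attained by
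$$\rho(x)=\rank[x,\infty]\qquad\mbox{and}\qquad\rho'(x)=r-\rank[x_0,x],$$
and every $\nu\in\TT$ of degree $r$ satisfies $\rho\leq\nu\leq\rho'$ pointwise.
Note that $\rho(x)=\rho'(x)$ means that $x$ lies on a chain of length $r$.
We put
$$C=K/RT^\rho,\qquad g_i=\dim_k[C/\mm C]_i.$$
Thus $g_i$ counts the minimal elements $\nu\neq\rho$ of degree $i$.
The ring $R$ is Gorenstein if and only if $C=0$.
It is level, meaning that $K$ is generated in one degree, if and only if $g_i=0$
for all $i>r$.
Also, as observed in \cite[Theorem 2.1]{ehhm},
\begin{equation}
\label{eq:gr}
g_r=\dim_kC_r=0\iff\rho=\rho'.
\end{equation}

\begin{definition}[\cite{gtt}]
$R$ is \emph{almost Gorenstein} if there is an injective homomorphism
$R\to K(r)$ of degree $0$ whose cokernel $M$ is zero or satisfies $\mu(M)=e(M)$.
\end{definition}

The next lemma is known \cite[Section 2]{hig}, \cite[Corollary 2.5]{miy2}.
We include its proof.

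\begin{lemma}
\label{lem:sym}
Suppose $C\neq0$.
Then $\dim C=d-1$ and $[[C]]=\sum_ic_i\lambda^i/(1-\lambda)^{d-1}$, where
$$g_i\leq c_i=c_{r+d-1-i}\qquad\mbox{for all $i$.}$$
In particular $\mu(C)\leq e(C)$.
Moreover, $R$ is almost Gorenstein if and only if $\mu(C)=e(C)$, that is,
$g_i=c_i$ for all $i$.
\end{lemma}

\begin{proof}
The module $C$ is killed by $T^\rho$ and has depth at least $d-1$, so it is
Cohen--Macaulay of dimension $d-1$.
The numbers $g_i$ and $c_i$ do not depend on $k$, so in comparing them we may take
$k$ infinite.
For a linear system of parameters $\theta$ of $C$ we then have
$c_i=\dim_k[C/\theta C]_i\geq g_i$.
Summing over $i$ gives $e(C)\geq\mu(C)$.

By Fact \ref{fac:rec},
$[[C]](\lambda)=(-1)^d[[R]](\lambda^{-1})-\lambda^r[[R]](\lambda)$.
Hence $[[C]](\lambda^{-1})=(-1)^{d-1}\lambda^{-r}[[C]](\lambda)$, which says
$c_i=c_{r+d-1-i}$.

Finally, any injection $R\to K(r)$ of degree $0$ sends $1$ to a minimal generator.
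Its cokernel therefore has $\mu(K)-1=\mu(C)$ generators and the Hilbert series of
$C(r)$, so it suffices to test $C$.
\end{proof}

\section{A criterion for the almost Gorenstein property: the level case}
\label{sec:level}

The level case follows from the symmetry alone.

\begin{thm}[{\cite[Theorem 3.1]{miy2}}]
\label{thm:level}
The ring $R$ is level and almost Gorenstein, but not Gorenstein, if and only if
some $z\in P$ satisfies both of the following.
\begin{enumerate}
\item[\rm(1)] The elements of $P^+$ other than $z$ form a chain of length $r$.
\item[\rm(2)] $\rank[x_0,z]+\rank[z,\infty]<r$.
\end{enumerate}
\end{thm}

\begin{proof}
For the ``only if'' part, $C$ is non-zero and generated in degree $r$.
Lemma \ref{lem:sym} gives $g_{d-1}=g_r>0$, so $d-1=r$.
Thus $\#P^+=r+2$, and a chain of length $r$ omits exactly one element $z$, which
lies in $P$.
The maps $\rho$ and $\rho'$ agree on this chain but are distinct by (\ref{eq:gr}).
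So they differ at $z$, which is (2).

For the ``if'' part, (2) and (\ref{eq:gr}) give $C\neq0$, and (1) gives $d-1=r$.
Since $C$ vanishes below degree $r$, we have $c_i=0$ for $i<r$ and $c_r=g_r$.
By Lemma \ref{lem:sym}, $g_i\leq c_i=c_{2r-i}=0$ for $i>r$.
Hence $R$ is level and $g_i=c_i$ for all $i$.
\end{proof}

\section{A criterion for the almost Gorenstein property: the non-level case}
\label{sec:nonlevel}

We turn to the main part of the classification.

\begin{thm}[{\cite[Theorem 4.1]{miy2}}]
\label{thm:nonlevel}
The ring $R$ is almost Gorenstein and not level if and only if, for some
$m\geq3$ and $n,n'\geq0$, the poset $P^+$ has the following description.
\begin{enumerate}
\item[\rm(1)]
It consists of distinct elements $w_0,\ldots,w_n$, $z_1,\ldots,z_m$,
$z'_1,\ldots,z'_m$, $w'_0,\ldots,w'_{n'}$, where $w_0=x_0$ and $w'_{n'}=\infty$.
\item[\rm(2)]
It has the edge $z'_1\lessdot z_m$ and the two chains of edges
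\begin{gather*}
w_0\lessdot\cdots\lessdot w_n\lessdot z_1\lessdot\cdots\lessdot z_m
\lessdot w'_0\lessdot\cdots\lessdot w'_{n'},\\
w_0\lessdot\cdots\lessdot w_n\lessdot z'_1\lessdot\cdots\lessdot z'_m
\lessdot w'_0\lessdot\cdots\lessdot w'_{n'}.
\end{gather*}
\item[\rm(3)]
Its remaining edges are either
\begin{enumerate}
\item[\rm(a)] the single edge $z_1\lessdot z'_m$, or
\item[\rm(b)] the edges $z_i\lessdot z'_{i+1}$, for $i$ in a possibly empty subset
of $\{1,\ldots,m-1\}$.
\end{enumerate}
\end{enumerate}
\end{thm}

We prepare two lemmas.
For an edge $f=(x,y)$, put
$$A_f=[x_0,y]\setminus\{x\},\qquad B_f=P^+\setminus A_f.$$
We say that $f$ \emph{splits} $\nu\in\TT$ if $A_f$ is a $\nu$-tight chain from
$x_0$ to $y$ and $B_f$ is a $\nu$-tight chain from $x$ to $\infty$.

\begin{lemma}
\label{lem:high}
Let $\nu\in\TT$ be minimal with $\deg\nu>r$.
Then $\deg\nu\leq d-2$.
If equality holds, then some $\nu$-tight edge splits $\nu$.
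\end{lemma}

\begin{proof}
Let $A$ be the set of elements which can be reached from $x_0$ by a $\nu$-tight
chain, $x_0$ included.
Let $B$ be its complement in $P^+$, and let $q=\min\nu(A)$.
No tight edge leaves $A$, and $\nu$ takes the values $q,\ldots,\deg\nu$ on $A$.
Since $\deg\nu>r$, we have $\infty\in B$.

For $0\leq j\leq q$, the set $I_j=A\cup\{u\mid\nu(u)>j\}$ is a poset ideal of $P$,
because $\nu\geq j$ on it.
By (\ref{eq:min}), some tight edge $(u,v)$ leaves $I_j$.
Then $v\in B$ and $\nu(v)\leq j$.
As no tight edge leaves $A$, also $u\in B$, and so $\nu(u)>j$.
Thus $B$ contains a tight edge with $\nu(u)=j+1$ and $\nu(v)=j$.
In particular $\nu$ takes the values $0,\ldots,q+1$ on $B$, and
$$d+1=\#A+\#B\geq(\deg\nu-q+1)+(q+2)=\deg\nu+3.$$

If equality holds, then $A$ and $B$ have just one element for each of these
values, and no other elements.
So $A$ is a tight chain from $x_0$ to an element $y$ with $\nu(y)=q$, and $B$ is a
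tight chain from an element $x$ with $\nu(x)=q+1$ to $\infty$.
By (\ref{eq:min}), $A$ is not a poset ideal, so some element of $B$ lies below
some element of $A$.
Since $\nu\leq q+1$ on $B$ and $\nu\geq q$ on $A$, the only possible relation of
this kind is $x<y$.
Hence $f=(x,y)$ is a tight edge and $A=A_f$.
\end{proof}

Call an edge $f$ \emph{long} if $\rho(f)\geq2$, and let $L$ be the set of long
edges.
For $\nu\in\TT$, we have $T^\nu\in RT^\rho$ exactly when
$\nu-\rho\in\overline\TT$.
Hence
\begin{equation}
\label{eq:basis}
\{T^\nu\mid\nu\in\TT,\ \nu(f)<\rho(f)\mbox{ for some }f\in L\}
\mbox{ is a $k$-basis of $C$.}
\end{equation}
Maps of the following form were used in the proof of \cite[Theorem 4.1]{ehhm}, and
later in \cite{hig,miy2}.

\begin{lemma}
\label{lem:low}
The maps $\nu_{f,j}=\rho+j\chi_{A_f}$, for $f\in L$ and $1\leq j<\rho(f)$, give
distinct members of the basis {\rm(\ref{eq:basis})}.
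\end{lemma}

\begin{proof}
Let $f=(x,y)$.
Edges ending at $\infty$ are not long, so $\nu_{f,j}(\infty)=0$.
An edge $(u,v)$ with $u\notin A_f$ and $v\in A_f$ satisfies $x=u<v\leq y$, so it
is $f$.
Therefore adding $j\chi_{A_f}$ lowers the drop on $f$ by $j$ and lowers no other
drop.
This shows that $\nu_{f,j}\in\TT$, that $\nu_{f,j}(f)<\rho(f)$, and that
$\nu_{f,j}$ determines $f$ and $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlevel}]
We begin with the ``only if'' part, and put $m=d-r$.
As $R$ is not level, there is a minimal element of degree greater than $r$.
So $C\neq0$, $L\neq\emptyset$ by (\ref{eq:basis}), and $m\geq3$ by
Lemma \ref{lem:high}.
Lemmas \ref{lem:sym} and \ref{lem:high} give
$$g_r=g_{d-1}=0,\qquad g_{r+1}=g_{d-2}.$$
By (\ref{eq:gr}), $C_r=0$ and $\rho=\rho'$.

The maps $\nu_{f,1}$ with $f\in L$ have degree at most $r+1$.
Since $C_r=0$, Lemma \ref{lem:low} yields $\#L\leq\dim_kC_{r+1}=g_{r+1}$.

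On the other hand, let $\nu$ be minimal of degree $d-2$, and let $f$ be a
$\nu$-tight edge which splits $\nu$.
By (\ref{eq:rank}), $\nu=\rho$ on $B_f$, and $\nu(u)=d-2-\rank[x_0,u]$ for
$u\in A_f$.
As $\rho=\rho'$, this means $\nu=\rho+(m-2)\chi_{A_f}$.
So $f$ determines $\nu$, and $f$ belongs to the subset
$$L_0=\{f\mid f\mbox{ splits }\rho\mbox{ and }\rho(f)=m-1\}$$
of $L$.
Altogether,
\begin{equation}
\label{eq:count}
\#L\leq g_{r+1}=g_{d-2}\leq\#L_0,
\end{equation}
and therefore $L=L_0$.

It remains to name the elements.
Fix $f=(x,y)\in L$.
On the chain $A_f$ the map $\rho$ takes the values $r,\ldots,\rho(y)$, and on the
chain $B_f$ it takes the values $\rho(x),\ldots,0$.
Exactly $m$ values occur on both chains, and $r$ and $0$ are not among them, being
taken only at $x_0$ and $\infty$.
So we may list the two chains in increasing order as
$$A_f=\{w_0,\ldots,w_n,z_1,\ldots,z_m\},\qquad
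B_f=\{z'_1,\ldots,z'_m,w'_0,\ldots,w'_{n'}\},$$
with $\rho(z_i)=\rho(z'_i)$ and $f=(z'_1,z_m)$.
Since $\rho=\rho'$, every element lies on a chain of length $r$.
Such a chain takes all values of $\rho$, so it contains $w_n$ and $w'_0$.
Hence $w_n\lessdot z'_1$ and $z_m\lessdot w'_0$, and we have (1) and (2).

Any further edge joins some $z_i$ and some $z'_j$, since every other pair of
elements lies on one of the chains in (2).
An edge $z'_j\lessdot z_i$ is contained in $[z'_1,z_m]$, so it is $f$.
An edge $z_i\lessdot z'_j$ has $\rho$-drop $j-i$, which is $1$ or $m-1$ because
$L=L_0$.
In the second case the edge is $z_1\lessdot z'_m$, and then $[z_1,z'_m]$ contains
no other edge.
This is (3).

\medskip

We now prove the ``if'' part.
The distance to $\infty$ along the chains in (2) has positive drop on every edge,
so it equals $\rho$ by (\ref{eq:rank}).
The long edges are thus $(z'_1,z_m)$ and, in case (a), also $(z_1,z'_m)$.
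Each of them splits $\rho$ and has $\rho$-drop $m-1$.

Let $f=(x,y)\in L$ and $1\leq j\leq m-2$.
The chains $A_f$ and $B_f$ are $\nu_{f,j}$-tight.
A non-empty poset ideal of $P$ left by no $\nu_{f,j}$-tight edge would contain
$x_0$, hence $y$, hence $x$, hence $\infty$, which is impossible.
So $\nu_{f,j}$ is minimal, of degree $r+j$.
Therefore $R$ is not level, and $\mu(C)\geq(m-2)\#L$ by Lemma \ref{lem:low}.

Next let $T^\nu$ be a member of degree $i$ of the basis (\ref{eq:basis}).
Then $\nu(f)=h$ for some $f\in L$ and $1\leq h\leq m-2$.
Given $f$ and $h$, the map $\nu$ is determined by its drops on the $d-1$ edges of
the chains $A_f$ and $B_f$.
These drops are positive integers with sum $i+h$.
Hence
$$\dim_kC_i\leq\#L\sum_{h=1}^{m-2}\binom{i+h-1}{d-2}.$$
Since $\dim C=d-1$, comparing the coefficients of $i^{d-2}$ for large $i$ gives
$$e(C)\leq(m-2)\#L\leq\mu(C).$$
By Lemma \ref{lem:sym}, $R$ is almost Gorenstein.
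\end{proof}

\begin{remark}
Theorems \ref{thm:level} and \ref{thm:nonlevel} together amount to the list in the
Introduction.
Indeed, given (1) of Theorem \ref{thm:level}, condition (2) there says that $z$ is
incomparable with at least two elements.
Further, each poset on the list has a connected incomparability graph, so a
discarded element lies below all of it or above all of it.
\end{remark}

\begin{remark}
The last step of the proof also recovers the Cohen--Macaulay type
$\mu(K)=1+(m-2)\#L$ found in \cite{miy2}.
It is $2m-3$ in case (a) and $m-1$ in case (b).
\end{remark}

\begin{thebibliography}{EHHM}

\bibitem[BF]{bf}
Barucci, Valentina, and Ralf Fr\"oberg.
``One-dimensional almost Gorenstein rings.''
Journal of Algebra 188 (1997): 418--442.

\bibitem[BH]{bh}
Bruns, Winfried, and J\"urgen Herzog.
\emph{Cohen--Macaulay Rings}. Revised edition.
Cambridge University Press, 1998.

\bibitem[EHHM]{ehhm}
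Ene, Viviana, J\"urgen Herzog, Takayuki Hibi, and Sara Saeedi Madani.
``Pseudo-Gorenstein and level Hibi rings.''
Journal of Algebra 431 (2015): 138--161. arXiv:1405.6963.

\bibitem[GMP]{gmp}
Goto, Shiro, Naoyuki Matsuoka, and Tran Thi Phuong.
``Almost Gorenstein rings.''
Journal of Algebra 379 (2013): 355--381.

\bibitem[GTT]{gtt}
Goto, Shiro, Ryo Takahashi, and Naoki Taniguchi.
``Almost Gorenstein rings -- towards a theory of higher dimension.''
Journal of Pure and Applied Algebra 219 (2015): 2666--2712.

\bibitem[HKT]{hkt}
Haase, Christian, Florian Kohl, and Akiyoshi Tsuchiya.
``Levelness of order polytopes.''
arXiv:1805.02967.

\bibitem[HM]{hm}
Hatasa, Yuta, and Koji Matsushita.
``Almost Gorenstein edge rings of bipartite graphs and their $h$-vectors.''
arXiv:2611.01032.

\bibitem[Hib]{hib}
Hibi, Takayuki.
``Distributive lattices, affine semigroup rings and algebras with straightening
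laws.''
Commutative Algebra and Combinatorics, Advanced Studies in Pure Mathematics 11
(1987): 93--109.

\bibitem[Hig]{hig}
Higashitani, Akihiro.
``Almost Gorenstein homogeneous rings and their $h$-vectors.''
Journal of Algebra 456 (2016): 190--206.

\bibitem[Miy1]{miy1}
Miyazaki, Mitsuhiro.
``On the generators of the canonical module of a Hibi ring: A criterion of level
property and the degrees of generators.''
Journal of Algebra 480 (2017): 215--236.

\bibitem[Miy2]{miy2}
Miyazaki, Mitsuhiro.
``Almost Gorenstein Hibi rings.''
Journal of Algebra 493 (2018): 135--149. arXiv:1705.07630.

\bibitem[Sta]{sta}
Stanley, Richard P.
``Hilbert functions of graded algebras.''
Advances in Mathematics 28 (1978): 57--83.

\end{thebibliography}
\end{document}
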